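\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Two Timescale Stochastic Approximation with Controlled Markov Noise:\\ Averaging without a Fast Attractor, Exact Step-size Conditions and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze two timescale stochastic approximation with controlled Markov noise, assuming nothing about the long-run behaviour of the faster dynamics. The noise may take values in a non-compact space and the drifts may be discontinuous or set-valued. For all standard step sizes, the slower iterate follows a differential inclusion averaged over the chain recurrent set of the faster dynamics. Averaging over invariant measures can fail, even for a linear recursion without noise. We find the necessary and sufficient condition on the step sizes for it to hold, and do the same for averaging over closed measures. We also prove a Borkar--Meyn criterion for boundedness of the iterates that needs no fast equilibrium. Finally, we show that off-policy TDC with eligibility traces is stable under adaptively changing behaviour policies.
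\end{abstract}

\section{Introduction}

A two timescale stochastic approximation algorithm runs two coupled noisy recursions, one with step sizes negligible compared with those of the other. The classical analysis \cite{B97} freezes the slower variable, lets the faster one settle, and inserts its limit into the slower recursion. In reinforcement learning the noise is Markov, and its transitions often depend on the iterates and on a further control.

Karmakar and Bhatnagar \cite{KB}, building on \cite{B06}, treated such controlled Markov noise on compact spaces. They showed that the slower iterate converges to an internally chain transitive set of an averaged differential inclusion. Their theorem has two strong hypotheses. The faster inclusion must have a one-point global attractor $\lambda(\theta)$, with $\lambda$ Lipschitz and with a Lyapunov function for its graph. The iterates must also be almost surely bounded. The first hypothesis is restrictive when the control is arbitrary, since a changing control can keep the faster iterate moving forever. A criterion for the second is left open in \cite{KB}.

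Here we remove the first hypothesis and give a criterion for the second. Theorem \ref{main} provides three nested limiting inclusions for the slower iterate. They average over measures that are, respectively, carried by the chain recurrent set of the faster dynamics, invariant for it, and closed. The first inclusion is valid for all the step sizes of \cite{KB}. Each of the other two needs a condition on the step sizes, and Theorem \ref{sharp} shows that these conditions are necessary as well as sufficient. Theorem \ref{stab} proves boundedness when the corresponding inclusions at infinity are stable. We also replace compactness of the noise space by tightness, and drop the Lipschitz and continuity assumptions.

The closest works on convergence are \cite{YB,B25}. Yaji and Bhatnagar \cite{YB} allow set-valued drifts and an upper semicontinuous family of globally attracting sets, and average over measures carried by those sets. Our first inclusion refines theirs and assumes no such family. Borkar \cite{B25} proposed averaging over invariant measures of the faster o.d.e. He considers Lipschitz drifts and a finite irreducible chain without additional control, and asks only for the Robbins--Monro conditions and a vanishing step-size ratio. Section \ref{example} shows that this statement, as given in the arXiv version, needs a further hypothesis. For non-increasing step sizes, our condition (R1) is exactly what is missing.

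For stability, the scaling method of Borkar and Meyn \cite{BM} was extended to controlled Markov noise on one timescale in \cite{RB}, and to two timescales with martingale noise in \cite{LB}. Mahadevan, Chen, Liu and Zhang \cite{MCLZ} recently treated two timescales with an uncontrolled Markov chain, on a possibly non-compact space, that has a unique stationary law and obeys a law of large numbers. Both \cite{LB} and \cite{MCLZ} require a unique fast equilibrium at infinity, Lipschitz in the slower variable. We need no such equilibrium, and our noise may be iterate-dependent, controlled and non-ergodic. Our tightness assumption takes the place of their law of large numbers; we do not claim that either implies the other.

Several ideas are borrowed. Scaling by the running maximum of the iterates is used in \cite{MCLZ}. Averaging singularly perturbed equations over invariant measures goes back to Artstein and Vigodner \cite{AV}, and the description of limit occupation measures by linear constraints appears in Gaitsgory \cite{G}. On a single timescale, invariant and closed measures of inclusions were used in \cite{FR,BR}. The passage from limiting solutions to chain transitivity follows \cite{BHS}.

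Section \ref{sec2} sets up the problem and states the theorems. Section \ref{sec3} proves the averaging and stability results. Section \ref{sec4} shows that the step-size conditions are exact and gives a test for tightness. Section \ref{sec5} treats off-policy learning, and we close with some open questions.

\section{Background, Problem Definition, and Assumptions}\label{sec2}

\subsection{\textit{Definition and Notation}}

A \emph{solution} of $\dot x\in F(x)$ on an interval is a locally absolutely continuous function satisfying the inclusion a.e. We need no regularity of $F$, because our solutions arise as limits of the iterates.

Let $A$ be compact and $x,x'\in A$. An \emph{$(\epsilon,T)$ chain in $A$} from $x$ to $x'$ is a list of solutions $x_l:[0,t_l]\to A$, $1\le l\le N$, with $t_l>T$, such that $\|x_1(0)-x\|$, $\|x_N(t_N)-x'\|$ and all $\|x_l(t_l)-x_{l+1}(0)\|$ are at most $\epsilon$. We write $x\hookrightarrow_A x'$ if such chains exist for all $\epsilon,T>0$. The set $A$ is \emph{internally chain transitive} if $x\hookrightarrow_Ax'$ for all $x,x'\in A$. A point is \emph{chain recurrent in $A$} if $x\hookrightarrow_Ax$; these points form a closed set. A probability measure is \emph{invariant in $A$} if it is the law of $\omega(0)$ under a shift-invariant probability on $C([0,\infty),A)$ carried by solutions \cite{FR}. For a Lipschitz o.d.e.\ this is the usual notion.

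Intervals of integers are written $I=[m,n)$. For a positive sequence $c$, put $c(I)=\sum_{l\in I}c(l)$. A \emph{$c$-window sequence} is a sequence of intervals $I_j=[m_j,n_j)$ with $m_j\to\infty$ and $\sup_jc(I_j)<\infty$. We write $\mathcal P(S)$ for the probability measures on $S$ with the weak topology, $q(f)=\int f\,dq$, and $\mathbb B$ for a closed Euclidean unit ball.

\subsection{\textit{Problem Definition}}

We study the recursions
\begin{equation}\label{rec}
\theta_{n+1}=\theta_n+a(n)\big[u_n+M^{(1)}_{n+1}\big],\qquad
w_{n+1}=w_n+b(n)\big[v_n+M^{(2)}_{n+1}\big]
\end{equation}
in $\R^d$ and $\R^k$. Put $x_n=(\theta_n,w_n)$, $y_n=(u_n,v_n)$, $M_n=(M_n^{(1)},M_n^{(2)})$ and
\[
L_n=\frac{\|y_n\|}{1+\|x_n\|},\qquad R_n=1+\max_{m\le n}\|x_m\|,\qquad \tau_n=\sum_{l<n}b(l).
\]
The following assumptions are in force throughout.
\begin{enumerate}[label=\textbf{(B\arabic*)}]
\item For $i=1,2$, the process $Z^{(i)}_n$ takes values in a Polish space $S^{(i)}$ and is adapted to a filtration $\F^{(i)}_n$. Let $q_n^{(i)}$ be the conditional law of $Z^{(i)}_{n+1}$ given $\F_n^{(i)}$, and let
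\[
e_n=(Z_n^{(1)},q_n^{(1)},Z_n^{(2)},q_n^{(2)})\in E:=\textstyle\prod_{i=1,2}\big(S^{(i)}\times\mathcal P(S^{(i)})\big).
\]
There is a closed set $\Gamma\subset\R^{d+k}\times\R^{d+k}\times E$ with $(x_n,y_n,e_n)\in\Gamma$ for all $n$, a.s.
\item Almost surely, for each $\epsilon>0$ there is a compact $C\subset[0,\infty)\times E$ such that
\[
\sum_{n\in I}c(n)(1+L_n)\one\{(L_n,e_n)\notin C\}\le\epsilon
\]
for $c\in\{a,b\}$ and all intervals $I$ with $c(I)\le1$.
\item $M_n$ is a martingale difference sequence for a filtration $\F_n$ to which $x_n$ is adapted. Moreover $\mathbb E[\|M_{n+1}\|^2|\F_n]\le K_n(1+\|x_n\|^2)$, where $\sum_nb(n)^2K_n<\infty$ a.s.
\item The step sizes are deterministic, positive and non-increasing, with $\sum a(n)=\sum b(n)=\infty$, $\sum b(n)^2<\infty$ and $a(n)/b(n)\to0$.
\end{enumerate}

\begin{rmk}\label{kb}
In \cite{KB}, $u_n=h(x_n,Z_n^{(1)})$, $v_n=g(x_n,Z_n^{(2)})$ and $q_n^{(i)}=p^{(i)}(\cdot|Z_n^{(i)},A_n^{(i)},x_n)$. The states and the controls $A_n^{(i)}$ lie in compact spaces, $h,g,p^{(i)}$ are continuous, $h,g$ are uniformly Lipschitz in $x$, $K_n$ is constant, and the step sizes satisfy (B4). Take for $\Gamma$ the set of triples generated by all values of $x$, the states and the controls. Then (B1) holds, and (B2) is trivial because $L_n$ is bounded and $E$ is compact. The set-valued drifts of \cite{YB} fit in the same way. For discontinuous drifts or kernels, take the closure. The set $\Gamma$ can also record that one chain drives both recursions.
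\end{rmk}

Points of $\Gamma$ are written $(x,y,e)$, with $x=(\theta,w)$ and $y=(u,v)$. Call $\mu\in\mathcal P(\Gamma)$ \emph{balanced} if $\int\|y\|d\mu<\infty$ and
\begin{equation}\label{bal}
\int\varphi(x)\big[q^{(i)}(f)-f(z^{(i)})\big]d\mu=0\qquad\text{for }\varphi\in C_b(\R^{d+k}),\ f\in C_b(S^{(i)}),\ i=1,2.
\end{equation}
Thus, given $x$, each noise process is in equilibrium under some randomized control. It is enough to test (\ref{bal}) on countable determining families of $\varphi$ and $f$; we fix such families with $|f|\le1$. The \emph{faster inclusion} at $\theta$ is
\begin{equation}\label{fast}
\dot w\in G(\theta,w):=\Big\{\int v\,d\mu:\ \mu\text{ balanced and carried by }\{x=(\theta,w)\}\Big\}.
\end{equation}

Let $W\subset\R^k$ be compact. We define three nested sets of balanced measures carried by $\{x\in\{\theta\}\times W\}$.
\begin{itemize}
\item $\M^0_W(\theta)$: the $w$-marginal is carried by the points that are chain recurrent in $W$ for (\ref{fast}).
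\item $\M^1_W(\theta)$: in addition, the $w$-marginal is invariant in $W$ for (\ref{fast}).
\item $\M^2_W(\theta)$: in addition, $\mu$ is \emph{closed}, that is, $\int\nabla\psi(w)\cdot v\,d\mu=0$ for all $\psi\in C^1(\R^k)$.
\end{itemize}
The corresponding \emph{slower inclusions} are
\begin{equation}\label{slow}
\dot\theta\in H^i_W(\theta):=\Big\{\int u\,d\mu:\ \mu\in\M^i_W(\theta)\Big\},\qquad i=0,1,2.
\end{equation}

\subsection{\textit{Other assumptions, and statement of the results}}

The step-size conditions say that the slower clock does not resonate with the faster one. Let $\Delta(t)=\max(1-|t|,0)$ and define
\[
\alpha^\delta_l(I)=\sum_{n\in I}a(n)\Delta(\tau_n/\delta-l),\qquad
\kappa(I)=\inf_r\Big\{\sum_{n\in I}|a(n)-r_nb(n)|+\sum_{n\in\mathbb Z}|r_{n+1}-r_n|\Big\},
\]
where $r$ ranges over real sequences vanishing outside $I$. Thus $\alpha_l^\delta(I)$ is the slow time that elapses near the fast time $l\delta$.
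\begin{enumerate}[label=\textbf{(R\arabic*)},start=0]
\item No condition beyond (B4).
\item $\sum_{l\in\mathbb Z}|\alpha^\delta_{l+1}(I_j)-\alpha^\delta_l(I_j)|\to0$ for every $\delta>0$ and every $a$-window sequence.
\item $\kappa(I_j)\to0$ for every $a$-window sequence.
\end{enumerate}
Condition (R2) implies (R1) (Lemma \ref{clocks}). Both hold if $a(n)/b(n)$ is eventually monotone, or if $a(n)\asymp n^{-\alpha}$ (Section \ref{example}).

Let $\bar\theta(\cdot)$ be the piecewise linear function equal to $\theta_n$ at time $\sum_{l<n}a(l)$. Let $A$, $A_0$ and $A_1$ be the sets of limit points of $x_n$, $\theta_n$ and $w_n$.

\begin{thm}[Slower timescale result]\label{main}
Let $i\in\{0,1,2\}$ and assume (B1)--(B4) and (R$i$). Almost surely on $\{\sup_n\|x_n\|<\infty\}$, the following hold for every compact $W\supset A_1$.
\begin{enumerate}[label=(\roman*)]
\item For each $(\theta,w)\in A$, there is a solution $\R\to W$ of (\ref{fast}) passing through $w$.
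\item The shifts $\bar\theta(s+\cdot)$ are relatively compact for locally uniform convergence, and each limit as $s\to\infty$ solves (\ref{slow}). The set $A_0$ is internally chain transitive for (\ref{slow}).
\end{enumerate}
\end{thm}

The case $i=0$ contains the main theorem of \cite{KB}.

\begin{cor}\label{corkb}
In the setting of Remark \ref{kb}, suppose that (\ref{fast}) has a one-point global attractor $\lambda(\theta)$ for each $\theta$. No regularity of $\lambda$ and no Lyapunov function are assumed. Almost surely on $\{\sup_n\|x_n\|<\infty\}$, we have $A=\{(\theta,\lambda(\theta)):\theta\in A_0\}$, and $A_0$ is internally chain transitive for $\dot\theta\in\hat h(\theta)$. Here $\hat h(\theta)$ is the set of averages of $h(\theta,\lambda(\theta),\cdot)$ over the ergodic occupation measures of the first chain at $(\theta,\lambda(\theta))$.
\end{cor}

\begin{thm}[The step-size conditions are exact]\label{sharp}
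Let the step sizes satisfy (B4) but not (R$i$), where $i\in\{1,2\}$. Then there is a deterministic recursion satisfying (B1)--(B3), with bounded iterates, such that $H^i_W(\theta)\subset\{-\theta\}$ for all $\theta$ and $W$, but $\theta_n\not\to0$. For $i=1$ it can be taken with globally Lipschitz drifts and no noise or control. For $i=2$ it can be taken linear, with $d=k=1$ and one controlled chain on a compact interval.
\end{thm}

For stability, let $\Gamma_\infty$ be the closed set of all limits of $(x_j/s_j,y_j/s_j,e_j)$ with $(x_j,y_j,e_j)\in\Gamma$ and $s_j\to\infty$. This set is always defined, so we need not assume that the scaled drifts or kernels converge. Define $G_\infty$ and $H^i_{\infty,W}$ as above, with $\Gamma_\infty$ in place of $\Gamma$.

\begin{thm}[Stability]\label{stab}
Let $i\in\{0,1,2\}$ and assume (B1)--(B4), (R$i$) and the following.
\begin{enumerate}[label=\textbf{(S\arabic*)}]
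\item Every solution $w:(-\infty,0]\to\mathbb B$ of $\dot w\in G_\infty(0,w)$ has $w(0)=0$.
\item Every solution $\theta:(-\infty,0]\to\mathbb B$ of $\dot\theta\in H^i_{\infty,\mathbb B}(\theta)$ has $\theta(0)=0$.
\end{enumerate}
Then $\sup_n\|x_n\|<\infty$ a.s., so the conclusions of Theorem \ref{main} hold a.s.
\end{thm}

\begin{rmk}
Each of (S1), (S2) holds if solutions that stay in $\mathbb B$ tend to $0$ uniformly. Suppose, as in \cite{LB,MCLZ}, that the faster dynamics at infinity is a Lipschitz o.d.e.\ with a globally asymptotically stable equilibrium $\lambda_\infty(\theta)$, and $\lambda_\infty(0)=0$. Then (S1) holds and $\lambda_\infty(\theta)$ is the only chain recurrent point. So (S2) with $i=0$ follows from stability of the usual reduced o.d.e.\ at infinity.
\end{rmk}

\section{Main Results}\label{sec3}

We first prove estimates on the noise that hold simultaneously for all windows and all scalings. The rest of the argument is pathwise. It identifies the limits of occupation measures on the faster clock, and then transfers that information to the slower clock. The same lemmas, applied backwards from record times of $\|x_n\|$, give stability.

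All arguments concern large indices, so we may assume $a(n)\le b(n)\le1/2$.

\begin{lem}\label{noise}
Outside a single null set, the following hold.
\begin{enumerate}[label=(\roman*)]
\item There are $\epsilon_m\downarrow0$ such that, for all $n>m$,
\[
\Big\|\sum_{l=m}^{n-1}a(l)M^{(1)}_{l+1}\Big\|+\Big\|\sum_{l=m}^{n-1}b(l)M^{(2)}_{l+1}\Big\|\le\epsilon_mR_n.
\]
\item Let $c\in\{a,b\}$ and let $(I_j)$ be any $c$-window sequence. Let $\varphi_n^j$, $n\in I_j$, be any numbers with $|\varphi_n^j|\le1$ and $\eta_j:=\max_n|\varphi^j_{n+1}-\varphi^j_n|\to0$. Then, for $i=1,2$ and each $f$ in the countable family,
\[
\sum_{n\in I_j}c(n)\varphi_n^j\big[q_n^{(i)}(f)-f(Z_n^{(i)})\big]\to0.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $c\in\{a,b\}$, the martingale $\sum_lc(l)M_{l+1}/R_l$ has summable conditional variances, so it converges a.s. Write $R_l=R_m+\sum_{m<l'\le l}(R_{l'}-R_{l'-1})$ and exchange sums. Since $R_l$ is non-decreasing,
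\[
\Big\|\sum_{l=m}^{n-1}c(l)M_{l+1}\Big\|\le R_n\max_{m\le m'<n}\Big\|\sum_{l=m'}^{n-1}c(l)M_{l+1}/R_l\Big\|.
\]
The Cauchy property of the series gives (i).

(ii) Drop the superscript $i$ and fix an integer $N$. Put
\[
D_l=\sum_{n=lN}^{(l+1)N-1}[q_n(f)-f(Z_n)]=\sum_{n=lN}^{(l+1)N-1}[q_n(f)-f(Z_{n+1})]+f(Z_{(l+1)N})-f(Z_{lN}).
\]
Then $|D_l|\le2N$. By orthogonality of martingale differences, $\mathbb E[|D_l|\,|\F_{lN}]\le\sqrt N+2$, where $\F$ is the filtration of this chain. The martingale $\sum_lc(lN)\big(|D_l|-\mathbb E[|D_l|\,|\F_{lN}]\big)$ converges a.s. Discard the null sets for all $N,f,i,c$.

On each block $[lN,(l+1)N)$ contained in $I_j$, replace $c(n)\varphi_n^j$ by its value at $lN$, and omit the incomplete blocks. As $c$ is non-increasing, the total error is at most $6Nc(m_j)+2N\eta_jc(I_j)$, which tends to $0$. Over the complete blocks, $\sum_lc(lN)\le c(I_j)/N+c(m_j)$. Hence the upper limit of the absolute value of our sum is at most $\sup_jc(I_j)(\sqrt N+2)/N$. Let $N\to\infty$.
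\end{proof}

From now on, fix a sample point at which (B1), (B2) and Lemma \ref{noise} hold. An interval $I$ splits into at most $1+2c(I)$ intervals of $c$-length at most $1$. So for each $\epsilon>0$ there is an $\ell$ with
\begin{equation}\label{ui}
\sum_{n\in I}c(n)L_n\one\{L_n>\ell\}\le\epsilon(1+2c(I))\qquad\text{for all $I$ and }c\in\{a,b\}.
\end{equation}
In particular $b(n)L_n\to0$.

A \emph{scaled} $c$-window sequence is a $c$-window sequence together with numbers $s_j$ of one of two kinds.
\begin{itemize}
\item \emph{Bounded case:} $\sup_nR_n<\infty$, $s_j=1$, and $W\supset A_1$ is compact.
\item \emph{Unbounded case:} $s_j\ge R_{n_j}$ and $s_j\to\infty$. Here $W=\mathbb B$, and $\Gamma,G,\M^i,H^i$ denote the objects built from $\Gamma_\infty$.
\end{itemize}
Subintervals of the $I_j$, with the same $s_j$, are of the same kind. Put $x_n^j=x_n/s_j$ and $y_n^j=y_n/s_j$. In both cases $R_{n_j}\le Bs_j$ for a constant $B$. Thus $\|x_n^j\|\le B$, $\|y_n^j\|\le BL_n$, and for $m_j\le m<n\le n_j$,
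\begin{equation}\label{incr}
\Big\|\theta_n^j-\theta_m^j-\sum_{l=m}^{n-1}a(l)u_l^j\Big\|+\Big\|w_n^j-w_m^j-\sum_{l=m}^{n-1}b(l)v_l^j\Big\|\le B\epsilon_{m_j}.
\end{equation}
It follows that $\max_{n\in I_j}\|x^j_{n+1}-x^j_n\|\to0$.

Let $\bar x^j=(\bar\theta^j,\bar w^j)$ interpolate the points $(\tau_n,x_n^j)$, $m_j\le n\le n_j$, linearly, and be constant outside $[\tau_{m_j},\tau_{n_j}]$. By (\ref{ui}) and (\ref{incr}), the functions $\bar x^j$ have a common modulus of continuity on $\R$.

\begin{lem}\label{occ}
Take a scaled $c$-window sequence with $c(I_j)\to T$. Put $t_n^j=c([m_j,n))$ and
\[
\Lambda_j=\sum_{n\in I_j}c(n)\,\delta_{(t_n^j,x_n^j,y_n^j,e_n)}.
\]
Then $y$ is uniformly integrable under $(\Lambda_j)$. Along a subsequence, $\Lambda_j$ converges weakly to a measure $dt\,\mu_t$ with $t\in[0,T]$. For a.e.\ $t$, $\mu_t$ is a balanced probability on $\Gamma$ carried by $\{w\in W\}$.
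\end{lem}
\begin{proof}
Tightness and uniform integrability follow from (B2) and the bounds on $x_n^j,y_n^j$. The time marginal of a limit is Lebesgue measure because $c(m_j)\to0$. Each point in the support of the limit is a limit of atoms, so its last three coordinates form a point of $\Gamma$ with $w\in W$. Apply Lemma \ref{noise}(ii) to $\varphi_n^j=\chi(t_n^j)\varphi(x_n^j)$, with $\chi,\varphi$ continuous and bounded by $1$. This gives
\[
\int_0^T\chi(t)\int\varphi(x)\big[q^{(i)}(f)-f(z^{(i)})\big]d\mu_t\,dt=0.
\]
Since $\chi$ is arbitrary and countably many $\varphi,f$ suffice, (\ref{bal}) holds for a.e.\ $t$.
\end{proof}

\begin{lem}[Faster timescale result]\label{fastlem}
Take a scaled $b$-window sequence with $b(I_j)\to T$. Along a subsequence, $\bar x^j(\tau_{m_j}+\cdot)$ converges uniformly on $[0,T]$ to $(\theta,w(\cdot))$, where $\theta$ is constant and $w:[0,T]\to W$ solves (\ref{fast}). For $\psi\in C^1(\R^k)$,
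\begin{equation}\label{chainrule}
\sum_{n\in I_j}b(n)\nabla\psi(w_n^j)\cdot v_n^j\to\psi(w(T))-\psi(w(0)).
\end{equation}
\end{lem}
\begin{proof}
Use the Arzel\`a--Ascoli theorem and Lemma \ref{occ}. By (\ref{ui}), $\sum_{I_j}b(n)L_n$ is bounded, so $\sum_{I_j}a(n)L_n\to0$. Hence (\ref{incr}) shows that $\theta$ is constant. By uniform convergence, $\mu_t$ is carried by $\{x=(\theta,w(t))\}$ for a.e.\ $t$. Passing to the limit in (\ref{incr}) gives $w(t)-w(0)=\int_0^t\int v\,d\mu_s\,ds$, so $w(\cdot)$ solves (\ref{fast}). The sum in (\ref{chainrule}) tends to $\int_0^T\nabla\psi(w(t))\cdot\dot w(t)\,dt$.
\end{proof}

The next lemma compares the two clocks.

\begin{lem}\label{clocks}
\begin{enumerate}[label=(\roman*)]
\item Suppose $|\xi_n|\le\ell$ on $I$, and $|\sum_{I'}b(n)\xi_n|\le C+\epsilon\,b(I')$ for all intervals $I'\subset I$. Then
\[
\Big|\sum_{n\in I}a(n)\xi_n\Big|\le(\ell+C+\epsilon)\kappa(I)+\epsilon\,a(I).
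\]
\item (R2) implies (R1).
\item Assume (R1). Let $f_j:\R\to[-1,1]$ have a common modulus of continuity $\varpi$. Then $\sum_{I_j}a(n)[f_j(\tau_n+s)-f_j(\tau_n)]\to0$ for every $s>0$ and every $a$-window sequence.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In the definition of $\kappa$ we may take $r\ge0$, since positive parts do no worse. Write $r_n=\int_0^\infty\one\{r_n>s\}ds$. The number of maximal intervals in $\{n:r_n>s\}$ has integral $\frac12\sum|r_{n+1}-r_n|$ over $s>0$. Therefore
\[
\Big|\sum_Ir_nb(n)\xi_n\Big|\le C\sum|r_{n+1}-r_n|+\epsilon\sum_Ir_nb(n).
\]
Replacing $r_nb(n)$ by $a(n)$ on both sides costs at most $(\ell+\epsilon)\sum_I|a(n)-r_nb(n)|$. Take the infimum over $r$.

(ii) For suitable signs $\sigma_l$, the sum in (R1) equals $\sum_{I_j}a(n)\xi_n$, where
\[
\xi_n=f(\tau_n-\delta)-f(\tau_n),\qquad f=\sum_l\sigma_l\Delta(\cdot/\delta-l).
\]
Here $|f|\le1$ and $f$ is $2/\delta$-Lipschitz. Comparison with an integral gives $|\sum_{I'}b(n)\xi_n|\le2\delta+(4/\delta)\sum b(n)^2$ for every interval $I'$. Apply (i) with $\epsilon=0$.

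(iii) Let $\delta=s/N$. The function $\sum_lf_j(l\delta)\Delta(\cdot/\delta-l)$ is within $\varpi(\delta)$ of $f_j$. So the sum has absolute value at most
\[
N\sum_l|\alpha^\delta_{l+1}(I_j)-\alpha^\delta_l(I_j)|+2\varpi(\delta)a(I_j).
\]
Let $j\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{lem}\label{slowlem}
Assume (R$i$), and take a scaled $a$-window sequence with $a(I_j)\to T>0$. Along a subsequence, the linear interpolation of the points $(t_n^j,\theta_n^j)$ converges uniformly to a solution $\theta(\cdot)$ of (\ref{slow}) on $[0,T]$.
\end{lem}
\begin{proof}
Equicontinuity follows from (\ref{ui}) and (\ref{incr}) with $c=a$. As in Lemma \ref{fastlem}, we obtain a limit with $\dot\theta(t)=\int u\,d\mu_t$, where $\mu_t$ is balanced and carried by $\{x\in\{\theta(t)\}\times W\}$. It remains to show that $\mu_t\in\M^i_W(\theta(t))$ for a.e.\ $t$. We use repeatedly that a subinterval of $I_j$ whose $a$-length stays away from $0$ has $b$-length tending to infinity.

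\emph{Step 1: chain recurrence.} Let $(t,w^*)$ lie in the support of the $(t,w)$-marginal of the limit measure. For any neighbourhood of $(t,w^*)$, the indices $n\in I_j$ with $(t_n^j,w_n^j)$ in it have total $a$-weight bounded below for large $j$. So their total $b$-weight tends to infinity. Shrinking the neighbourhood slowly, we find $m_j'<n_j'$ in $I_j$ such that $(t_n^j,w_n^j)\to(t,w^*)$ along both $n=m_j'$ and $n=n_j'$, while $b([m_j',n_j'))\to\infty$. Between these indices, $\theta_n^j\to\theta(t)$ uniformly.

Fix $\epsilon,T'>0$. Cut $[m_j',n_j')$ into consecutive intervals of $b$-length between $T'+1$ and $2T'+3$. For large $j$, each piece $[m,n)$ admits a solution in $W$ of the faster inclusion at $\theta(t)$, of duration greater than $T'$, whose endpoints are within $\epsilon/2$ of $w_m^j$ and $w_n^j$. Otherwise a sequence of offending pieces would contradict Lemma \ref{fastlem}. For large $j$, these solutions form an $(\epsilon,T')$ chain from $w^*$ to itself. Hence $\mu_t\in\M^0_W(\theta(t))$ for a.e.\ $t$.

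\emph{Step 2: invariance, under (R1).} The paths $\bar w^j(\tau+\cdot)$, for all $j$ and $\tau\in\R$, lie in a compact set $\mathcal K\subset C([0,\infty),\R^k)$ that is stable under shifts. Put $\omega_n^j=\bar w^j(\tau_n+\cdot)$. Along a further subsequence, $\sum_{I_j}a(n)\delta_{(t_n^j,\omega_n^j)}$ converges to a measure $dt\,P_t$. For a.e.\ $t$, the law of $\omega(0)$ under $P_t$ is the $w$-marginal of $\mu_t$.

Let $(t,\omega)$ be in the support of the limit, with $t<T$. It is a limit of atoms $(t_n^j,\omega_n^j)$ for which $b([n,n_j))\to\infty$. By Lemma \ref{fastlem}, $\omega$ is a solution in $W$ of the faster inclusion at $\theta(t)$.

For continuous $F:\mathcal K\to[-1,1]$, the functions $f_j(\tau)=F(\bar w^j(\tau+\cdot))$ have a common modulus of continuity. Apply Lemma \ref{clocks}(iii) to the intervals $\{n\in I_j:t_n^j<t\}$. This gives
\[
\int_0^t\int\big[F(\omega(s+\cdot))-F(\omega)\big]dP_{t'}\,dt'=0\qquad(t\le T,\ s>0).
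\]
Using a countable dense set of $F$ and rational $s$, we see that $P_t$ is shift-invariant for a.e.\ $t$.

\emph{Step 3: closedness, under (R2).} Step 2 applies by Lemma \ref{clocks}(ii). Fix a polynomial $\psi$ and put $\xi_n^j=\nabla\psi(w_n^j)\cdot v_n^j$, so that $|\xi_n^j|\le B'L_n$ for a constant $B'$. Let $C=1+2\max_W|\psi|$ and fix $N\ge1$.

For large $j$, every interval $I\subset I_j$ with $b(I)\le N+1$ satisfies $|\sum_Ib(n)\xi_n^j|\le C$. Otherwise (\ref{chainrule}) would fail along a sequence of such intervals. Cutting longer intervals into pieces, we get
\[
\Big|\sum_{n\in I}b(n)\xi_n^j\Big|\le C\big(1+b(I)/N\big)\qquad\text{for all intervals }I\subset I_j.
\]
Choose $\ell$ as in (\ref{ui}) for $\epsilon=1/N$. The truncated numbers $\xi_n^j\one\{L_n\le\ell\}$ satisfy the hypothesis of Lemma \ref{clocks}(i), with the constants $B'\ell$, $C+B'$ and $(C+2B')/N$. Use that lemma and (R2), and remove the truncation by (\ref{ui}) with $c=a$. For each $t\le T$ this yields
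\[
\limsup_j\Big|\sum_{n\in I_j,\ t_n^j<t}a(n)\xi_n^j\Big|\le\frac{(C+2B')T+B'(1+2T)}{N}.
\]
Letting $N\to\infty$ gives $\int_0^t\int\nabla\psi(w)\cdot v\,d\mu_s\,ds=0$ for all $t$. Polynomials with rational coefficients are dense in $C^1$ on balls, so $\mu_t$ is closed for a.e.\ $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We are in the bounded case. For (i), take indices along which $x_n\to(\theta,w)$. Apply Lemma \ref{fastlem} to windows extending a fast time $T$ on both sides of these indices, for $T=1,2,\dots$, and take a diagonal subsequence.

By (\ref{ui}) and (\ref{incr}), $\bar\theta$ is uniformly continuous, and it is bounded. So its shifts are relatively compact, and Lemma \ref{slowlem} identifies their limits as solutions of (\ref{slow}) with values in $A_0$. Given $\theta',\theta''\in A_0$, choose $m_j\to\infty$ and $n_j$ with $\theta_{m_j}\to\theta'$, $\theta_{n_j}\to\theta''$ and $a([m_j,n_j))\to\infty$. Cut $[m_j,n_j)$ as in Step 1 above, using $a$-lengths and Lemma \ref{slowlem}. This gives $\theta'\hookrightarrow_{A_0}\theta''$.
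\end{proof}

\begin{proof}[Proof of Corollary \ref{corkb}]
Select measurably a control that produces $q^{(i)}$. Then (\ref{bal}), for a measure carried by one value of $x$, becomes the equation defining the ergodic occupation measures. In particular $G$ is the Marchaud map $\hat g$ of \cite{KB}.

The global attractor attracts $W$ uniformly. Indeed, the solutions starting in $W$ form a compact set and each enters the interior of a fundamental neighbourhood, so they all do so within a bounded time. Hence every solution $\R\to W$ is identically $\lambda(\theta)$, and no other point is chain recurrent in $W$. Thus $H^0_W(\theta)\subset\hat h(\theta)$, and Theorem \ref{main} with $i=0$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Suppose $R_n\to\infty$ at our sample point. Choose record times $n_j$, so that $s_j:=R_{n_j}=1+\|x_{n_j}\|\to\infty$. Every window sequence ending at $n_j$ is then scaled in the sense of the unbounded case. We may assume that $x_{n_j}/s_j\to(\theta^*,w^*)$, a vector of norm $1$.

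Apply Lemma \ref{slowlem} to windows ending at $n_j$ whose $a$-length tends to $T$, for $T=1,2,\dots$. A diagonal subsequence gives a solution $\theta:(-\infty,0]\to\mathbb B$ of $\dot\theta\in H^i_{\infty,\mathbb B}(\theta)$ with $\theta(0)=\theta^*$. By (S2), $\theta^*=0$.

Now do the same with $b$-windows and Lemma \ref{fastlem}. We get a solution $w:(-\infty,0]\to\mathbb B$ of $\dot w\in G_\infty(0,w)$ with $w(0)=w^*$. By (S1), $w^*=0$. This contradicts $\|(\theta^*,w^*)\|=1$.
\end{proof}

\section{Discussion on the assumptions}\label{sec4}

\subsection{\textit{Step sizes that do and do not resonate}}\label{example}

Take $r=a/b$ on $I=[m,n)$ in the definition of $\kappa$. Then $\kappa(I)$ is at most the variation of $r$, which is twice the sum of its downward jumps. So (R2) holds if $a/b$ is eventually monotone. In general, since $b$ is non-increasing, $r_l-r_{l+1}\le r_l\log(a(l)/a(l+1))$ for $l,l+1\in I$. Hence
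\[
\kappa(I)\le2\max_{l\in I}\frac{a(l)}{b(l)}\Big(1+\log\frac{a(m)}{a(n)}\Big).
\]
If $a(n)\asymp n^{-\alpha}$ with $\alpha\le1$, the ratio $a(m_j)/a(n_j)$ is bounded on $a$-window sequences. Then (R2) holds for every $b$ allowed by (B4).

However, (B4) alone does not permit averaging over invariant measures. For $n\ge3$ and $w_n\in\mathbb C=\R^2$, consider
\begin{gather*}
b(n)=\frac1n,\qquad a(n)=\frac{2+\cos\log n}{n\log n},\\
w_{n+1}=w_n+b(n)\,\mathrm iw_n,\qquad\theta_{n+1}=\theta_n+a(n)(\operatorname{Re}w_n-\theta_n).
\end{gather*}
Since $|\sin t|<2+\cos t$, the sequence $a(n)$ is decreasing, and (B4) holds. Invariant measures of $\dot w=\mathrm iw$ are rotation invariant, so averaging over them gives $\dot\theta=-\theta$.

Successive terms of $w_ne^{-\mathrm i\log n}$ have ratio $1+O(n^{-2})$. So $w_n=e^{\mathrm i\log n}+O(1/n)$ for a suitable initial value. Then
\[
a(n)\big(\operatorname{Re}w_n-\tfrac14\big)=\frac{\frac74\cos\log n+\frac12\cos(2\log n)}{n\log n}+O(n^{-2}).
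\]
This series converges by Dirichlet's test. Let $\sigma_n\to0$ be its tail from index $n$. The numbers $z_n=\theta_n-\frac14+\sigma_n$ satisfy $z_{n+1}=(1-a(n))z_n+a(n)\sigma_n$, so $z_n\to0$. Thus $\theta_n\to\frac14$, whereas the averaged equation predicts $0$. All the hypotheses of \cite{B25} hold in this example.

\subsection{\textit{Necessity of (R1) and (R2)}}

\begin{proof}[Proof of Theorem \ref{sharp}]
In both cases the slower recursion will be $\theta_{n+1}=\theta_n+a(n)(\xi_n-\theta_n)$ with $\xi_n$ bounded. So $\theta_n$ is bounded. If $\theta_n\to0$, then for every $a$-window sequence
\begin{equation}\label{test}
\sum_{n\in I_j}a(n)\xi_n=\theta_{n_j}-\theta_{m_j}+\sum_{n\in I_j}a(n)\theta_n\to0.
\end{equation}
We construct systems that violate (\ref{test}).

\emph{The case $i=2$.} Let one chain $Z_n\in[-2,2]$, whose next state is the current control, drive both recursions. Set
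\[
v_n=Z_n-w_n,\qquad u_n=Z_n-w_n-\theta_n.
\]
Closedness with $\psi(w)=w$ gives $\int v\,d\mu=0$, so $H^2_W(\theta)\subset\{-\theta\}$.

For $I=[m,n)$, write
\[
\kappa(I)=\inf_r\ \max_{|\xi_l|,|w_l|\le1}\Big\{\sum_{l\in I}\xi_l\big(a(l)-r_lb(l)\big)+\sum_{l=m}^nw_l(r_{l-1}-r_l)\Big\}.
\]
The coefficient of $r_l$ is $w_{l+1}-w_l-b(l)\xi_l$. So linear programming duality gives
\begin{equation}\label{dual}
\kappa(I)=\max\Big\{\sum_{l\in I}a(l)\xi_l:\ |\xi_l|\le1,\ |w_l|\le1,\ w_{l+1}=w_l+b(l)\xi_l\Big\}.
\end{equation}
If (R2) fails, there is an $a$-window sequence with $\kappa(I_j)\ge\epsilon_0>0$. After thinning it, the gaps between the $I_j$ have $b$-length at least $2$. Take maximizers in (\ref{dual}) on the $I_j$. Extend them to all indices, keeping the constraints, by using a constant $\xi$ on each gap. With the deterministic control sequence that makes $Z_n=w_n+\xi_n$, the faster iterate is $w_n$, and (\ref{test}) fails.

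\emph{The case $i=1$.} Fix $\delta$ and $(I_j)$ for which (R1) fails. After thinning, there are $\epsilon_0>0$ and a residue class $\mathcal L$ modulo $5$ with
\[
\sum_{l\in\mathcal L}|\alpha^\delta_{l-1}(I_j)-\alpha^\delta_l(I_j)|\ge\epsilon_0\quad\text{for all }j,
\]
and each $l$ contributes for at most one $j$. So we can choose signs $\sigma_l$ such that $f=\sum_{l\in\mathcal L}\sigma_l\Delta(\cdot/\delta-l)$ satisfies
\begin{equation}\label{bad}
\sum_{n\in I_j}a(n)[f(\tau_n+\delta)-f(\tau_n)]\ge\epsilon_0\quad\text{for all }j.
\end{equation}
We build a Lipschitz vector field on $\mathbb C\times\R^2$ whose Euler scheme reproduces $f$. One coordinate is a clock, and the other two store the future and the past of $f$.

Let $\eta=2\pi/(5\delta)$. Since $|f|$ has period $5\delta$, we have $|f(\tau)|=Q(e^{\mathrm i\eta\tau})$ for a Lipschitz function $Q$ on the circle. Extend it to $\mathbb C$ by $Q(p)=\min(|p|,1)Q(p/|p|)$ and $Q(0)=0$. Let $p_{n+1}=(1+\mathrm i\eta b(n))p_n$. As $\sum b(n)^2<\infty$, we can choose $p_0$ so that $p_n-e^{\mathrm i\eta\tau_n}\to0$. Let $l(n)\in\mathcal L$ be nearest to $\tau_n/\delta$, and put $f_n=\sigma_{l(n)}Q(p_n)$. Then $f_n-f(\tau_n)\to0$.

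Choose $\beta\ge1/\delta$ with $\beta b(n)\ne1$ for all $n$. Define
\[
\zeta_n^+=\sum_{m\ge n}b(m)f_m\prod_{l=n}^m(1+\beta b(l))^{-1},\qquad
\zeta^-_{n+1}=\zeta_n^-+b(n)(f_n-\beta\zeta_n^-),\quad\zeta_0^-=0.
\]
Both sequences are bounded, and $\zeta^+_{n+1}=\zeta_n^++b(n)(\beta\zeta_n^+-f_n)$. Comparing Riemann sums with integrals gives
\[
\zeta_n^++\zeta_n^--Y(\tau_n)\to0,\qquad Y(\tau)=\int_\R e^{-\beta|s|}f(\tau+s)\,ds.
\]
Suppose $|\tau-l\delta|\le\delta$ with $l\in\mathcal L$. The $l$th bump of $f$ has area $\delta$ and lies within $2\delta$ of $\tau$. All other bumps are at least $3\delta$ away. Hence
\[
\sigma_lY(\tau)\ge\delta e^{-2\beta\delta}-2\beta^{-1}e^{-3\beta\delta}=:2c_0>0.
\]
If $Q(p_n)\ne0$, then $|\tau_n-l(n)\delta|\le\delta+o(1)$. Since $Y$ is Lipschitz, it follows that $f_n=F(w_n)$ for all large $n$, where $w_n=(p_n,\zeta_n^+,\zeta_n^-)$ and
\[
F(p,\zeta^+,\zeta^-)=Q(p)\max\big(-1,\min(1,(\zeta^++\zeta^-)/c_0)\big).
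\]
So for large $n$ we have $w_{n+1}=w_n+b(n)g(w_n)$, with the globally Lipschitz field
\[
g(w)=\big(\mathrm i\eta p,\ \beta\zeta^+-F(w),\ F(w)-\beta\zeta^-\big).
\]
Each map $w\mapsto w+b(n)g(w)$ is an invertible linear map plus a bounded continuous map, so it is onto by Brouwer's theorem. We may therefore alter finitely many $w_n$ so that the recursion holds from $n=0$.

Let $\Phi_t$ be the flow of $g$. Take $\xi_n=F(\Phi_\delta w_n)-F(w_n)$, so that the slower drift $F(\Phi_\delta w)-F(w)-\theta$ is Lipschitz. Invariance gives $H^1_W(\theta)\subset\{-\theta\}$. The Euler scheme approximates the flow over the time $\delta$, so $\xi_n-[f(\tau_n+\delta)-f(\tau_n)]\to0$. Now (\ref{bad}) contradicts (\ref{test}).
\end{proof}

\subsection{\textit{A drift condition for (B2)}}

\begin{lem}\label{drift}
Let $p\in(1,2]$, and assume (B4) and $\sum b(n)^p<\infty$. Let $V_n\ge0$ be adapted to a filtration $\mathcal G_n$, with $\mathbb EV_0^p<\infty$ and
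\[
\mathbb E[V_{n+1}^p|\mathcal G_n]\le\beta V_n^p+C,\qquad 0\le\beta<1.
\]
Suppose that $L_n\le C(1+V_n)$, and that $\{e_n:V_n\le\ell\}$ is relatively compact for each $\ell$. Then (B2) holds, and $\sum b(n)^2V_n^2<\infty$ a.s.
\end{lem}
\begin{proof}
The sequence $\mathbb EV_n^p$ is bounded, so $\sum(b(n)V_n)^p<\infty$ a.s. This gives the last claim and $b(n)V_n\to0$.

For an integer $\ell\ge1$, let $\chi(s)=(\ell^p+s)^{1/p}-\ell$ and $U_n=\chi(V_n^p)\le V_n$. The function $\chi$ is increasing, concave and subadditive, while $v\mapsto\chi(v^p)$ is convex and vanishes at $0$. By Jensen's inequality,
\[
\mathbb E[U_{n+1}|\mathcal G_n]\le\beta^{1/p}U_n+\chi(C).
\]
The differences $N_{n+1}=U_{n+1}-\mathbb E[U_{n+1}|\mathcal G_n]$ are bounded in $L^p$. For $c\in\{a,b\}$, the martingale $\sum c(n)N_{n+1}$ therefore has summable $p$th moments of increments, and it converges a.s.\ \cite[Theorem 2.17]{HH}.

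Multiply $(1-\beta^{1/p})U_n\le U_n-U_{n+1}+N_{n+1}+\chi(C)$ by $c(n)$, and sum over an interval $I$ that starts at $m$ and has $c(I)\le1$. As $c$ is non-increasing,
\[
(1-\beta^{1/p})\sum_{n\in I}c(n)U_n\le c(m)U_m+\sum_{n\in I}c(n)N_{n+1}+\chi(C)=\chi(C)+o(1)\qquad(m\to\infty).
\]
We have $U_n\ge(2^{1/p}-1)V_n$ when $V_n\ge\ell$, and $\chi(C)\to0$ as $\ell\to\infty$. This gives (B2) for late intervals. The finitely many early points $(L_n,e_n)$ can be added to the compact set.
\end{proof}

\section{Application: Off-policy temporal difference learning with changing behaviour policies}\label{sec5}

For a fixed behaviour policy, \cite{KB} proves convergence of TDC assuming boundedness. Constrained versions with traces are analyzed in \cite{Yu}, and the unconstrained version with traces in \cite{MCLZ}. We allow the behaviour policy to change at every step, as a function of the whole past. The faster iterate then has no equilibrium to track in general.

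\subsection{\textit{Problem Definition}}

Consider a finite MDP with state space $\mathcal X$, discount factor $\gamma\in(0,1)$ and target policy $\pi$. Let $P_\pi$ and $\mathsf r_\pi$ be the transition matrix and the expected reward vector of $\pi$. Let $\Phi$ be the matrix with rows $\phi(s)^T$, where $\phi(s)\in\R^d$ are the features.

Let $\mathcal U$ be a compact set of policies, each giving positive probability to every action. At time $n$, with history $\F_n$ and state $X_n$, the action $\mathsf A_n$ is drawn from an arbitrary $\F_n$-measurable policy $\pi_n\in\mathcal U$. The reward $\mathsf R_n$ has the mean prescribed by the MDP and uniformly bounded conditional second moment. The importance weights $\rho_n=\pi(\mathsf A_n|X_n)/\pi_n(\mathsf A_n|X_n)$ are bounded by a constant $\bar\rho$.

Let $\mathcal N$ be the set of state marginals $\nu$ of probability measures $\sigma$ on $\mathcal X\times\mathcal U$ satisfying $\nu(s')=\int P_{\pi'}(s,s')\,\sigma(ds,d\pi')$ for all $s'$. This set is compact and convex. For a trace parameter $\lambda\in[0,1]$ and $\nu\in\mathcal N$, put $D_\nu=\operatorname{diag}\nu$ and
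\[
N_\nu=\Phi^TD_\nu(I-\gamma\lambda P_\pi)^{-1},\quad C_\nu=\Phi^TD_\nu\Phi,\quad A_\nu=N_\nu(I-\gamma P_\pi)\Phi,\quad b_\nu=N_\nu\mathsf r_\pi.
\]
All of these are linear in $\nu$. The TD($\lambda$) equation for $\nu$ is $A_\nu\theta=b_\nu$.

\subsection{\textit{The TDC Algorithm with importance-weighting and traces}}

Write $\phi_n=\phi(X_n)$ and $\delta_n=\mathsf R_n+\theta_n^T(\gamma\phi_{n+1}-\phi_n)$. The algorithm of \cite{Maei}, started with $\zeta_0=\phi_0$, is
\begin{align*}
\theta_{n+1}&=\theta_n+a(n)\rho_n\big[\delta_n\zeta_n-\gamma(1-\lambda)\phi_{n+1}\zeta_n^Tw_n\big],\\
w_{n+1}&=w_n+b(n)\big[\rho_n\delta_n\zeta_n-\phi_n\phi_n^Tw_n\big],\\
\zeta_{n+1}&=\gamma\lambda\rho_n\zeta_n+\phi_{n+1}.
\end{align*}
For $\lambda=0$ this is the algorithm studied in \cite{KB}.

\subsection{\textit{Convergence Proof}}

\begin{thm}\label{tdc}
Assume the following.
\begin{enumerate}[label=(\roman*)]
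\item (B4) holds, and either (R2) holds or $\mathcal N$ is a single point.
\item $\sum b(n)^p<\infty$ for some $p\in(1,2]$ with $(\gamma\lambda)^p\bar\rho^{\,p-1}<1$.
\item $A_\nu$ and $C_\nu$ are non-singular for all $\nu\in\mathcal N$.
\end{enumerate}
Then $\sup_n\|(\theta_n,w_n)\|<\infty$ a.s. If some $\theta^*$ satisfies $A_\nu\theta^*=b_\nu$ for all $\nu\in\mathcal N$, then $(\theta_n,w_n)\to(\theta^*,0)$ a.s.
\end{thm}

Such a $\theta^*$ exists if $\mathcal N$ is a point, or if the value function of $\pi$ lies in the span of the features. The inequality in (ii) holds for $p$ close to $1$, whatever $\lambda$ is. If $\gamma\lambda\bar\rho<1$, then (ii) follows from (B4) with $p=2$.

\begin{proof}
Let $Z_n^{(1)}=Z_n^{(2)}=(X_n,\zeta_n)$, and let $u_n,v_n$ be the conditional means given $\F_n$ of the two update directions. At the state $(s,\zeta)$, with $\bar\delta=(\mathsf r_\pi-(I-\gamma P_\pi)\Phi\theta)(s)$, they are
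\[
u=\bar\delta\zeta-\gamma(1-\lambda)(P_\pi\phi)(s)\,\zeta^Tw,\qquad v=\bar\delta\zeta-\phi(s)\phi(s)^Tw.
\]
The law of the next state is continuous in $(s,\zeta,\pi_n)$, and $\mathcal U$ is compact. So the set $\Gamma$ of all such triples is closed. The set $\Gamma_\infty$ is obtained by putting $\mathsf r_\pi=0$.

Since $\mathbb E[\rho_n|\F_n]=1$, Minkowski's inequality gives
\[
\mathbb E[\|\zeta_{n+1}\|^p|\F_n]^{1/p}\le\gamma\lambda\bar\rho^{\,1-1/p}\|\zeta_n\|+\max_s\|\phi(s)\|.
\]
By (ii), Lemma \ref{drift} applies with $V_n=\|\zeta_n\|$. It gives (B2), and also (B3) with $K_n$ a multiple of $1+\|\zeta_n\|^2$.

\emph{The mean drifts.} Let $\mu$ be balanced and carried by $\{x=(\theta,w)\}$, and let $\nu\in\mathcal N$ be the law of $s$ under $\mu$. With $c_1=\max_s\|\phi(s)\|$, balance and Jensen's inequality give
\[
\int\big[\min(\|\zeta\|,\ell)-\min(\gamma\lambda\|\zeta\|+c_1,\ell)\big]d\mu\le0\quad\text{for all }\ell.
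\]
The integrand is at least $-c_1$, so $\zeta$ is integrable by Fatou's lemma. Let $N$ be the matrix with columns $\int\zeta\one\{s=s'\}d\mu$, $s'\in\mathcal X$. Balance gives $N=\gamma\lambda NP_\pi+\Phi^TD_\nu$, so $N=N_\nu$. Also $A_\nu=C_\nu-\gamma(1-\lambda)N_\nu P_\pi\Phi$. Therefore
\begin{equation}\label{mean}
\int v\,d\mu=b_\nu-A_\nu\theta-C_\nu w,\qquad\int u\,d\mu=\int v\,d\mu+A_\nu^Tw.
\end{equation}

\emph{A dissipation inequality.} Suppose $b_\nu=A_\nu\theta^*$ for all $\nu\in\mathcal N$. For $\Gamma_\infty$ this is always true, with $\theta^*=0$. By (iii) and compactness, $C_\nu\succeq c_2I$ for some $c_2>0$, and $A_\nu^{-1}$ is bounded on $\mathcal N$.

Let $\mu\in\M^2_W(\theta)$ and put $\tilde\theta=\theta-\theta^*$. The conditional measures of $\mu$ given $w$ are balanced, so (\ref{mean}) holds for them with some $\nu(w)\in\mathcal N$. Let $\bar\nu=\int\nu(w)\,d\mu\in\mathcal N$. Closedness, applied to linear $\psi$ and to $\psi(w)=\|w\|^2/2$, gives $\int v\,d\mu=0$ and
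\[
A_{\bar\nu}\tilde\theta=-\int C_{\nu(w)}w\,d\mu,\qquad\int w^TA_{\nu(w)}\tilde\theta\,d\mu=-\int w^TC_{\nu(w)}w\,d\mu.
\]
The first identity bounds $\|\tilde\theta\|^2$ by a constant times $\int\|w\|^2d\mu$. The second, with (\ref{mean}), then yields
\begin{equation}\label{diss}
\tilde\theta\cdot\int u\,d\mu=-\int w^TC_{\nu(w)}w\,d\mu\le-c_3\|\tilde\theta\|^2,
\end{equation}
with $c_3>0$ independent of $\theta$, $W$ and $\mu$.

If $\mathcal N$ is a point, the faster inclusion is a stable linear o.d.e. Every $\mu\in\M^0_W(\theta)$ is then carried by its equilibrium, hence is closed. So (\ref{diss}) holds on $\M^0_W(\theta)$, and we use $i=0$ in place of $i=2$.

\emph{Conclusion.} For $\Gamma_\infty$, inequality (\ref{diss}) gives (S2). By (\ref{mean}), $w\cdot\dot w\le-c_2\|w\|^2$ at $\theta=0$, which gives (S1). So the iterates are bounded, by Theorem \ref{stab}.

If $\theta^*$ exists, (\ref{diss}) holds for $\Gamma$ as well. All solutions of (\ref{slow}) then approach $\theta^*$ at a uniform exponential rate, and Theorem \ref{main}(ii) gives $A_0=\{\theta^*\}$. At $\theta^*$, the only bounded solution of (\ref{fast}) on $\R$ is zero. Hence $w_n\to0$, by Theorem \ref{main}(i).
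\end{proof}

\section{Conclusion}

The limit theory of two timescale stochastic approximation with controlled Markov noise needs no attractor for the faster dynamics. Averaging over the chain recurrent set is valid for all step sizes satisfying (B4). Within that class, averaging over invariant measures is valid for all systems exactly under (R1), and averaging over closed measures exactly under (R2). The same inclusions, taken at infinity, give a criterion for boundedness.

We have not shown that every solution of the slower inclusion is followed by some run of the algorithm, nor that (S1) and (S2) are necessary for boundedness. These converse questions, and rates of convergence, are left for future work.

\end{document}
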